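\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\eps{\varepsilon}
\newcommand\pr{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\minf{m_{\mathrm{inf}}}
\newcommand\mad{m_{\mathrm{ad}}}
\newcommand\VOTE{\texttt{VOTE}}

\begin{document}

\title{Optimal group testing without spatial coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $k\sim n^\theta$ out of $n$ individuals are infected, $0<\theta<1$, and that a test reveals whether a chosen group contains an infected individual. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick determined the sharp threshold for the number of non-adaptive tests needed to find the infected set. They also showed that a polynomial time algorithm attains this threshold, and that two stages of tests attain the counting bound. We give short, self-contained proofs of all three results. In place of spatial coupling we split the problem into tiny instances, solve these by exhaustive search and take a vote. The lower bound follows for all $\theta$ at once from the mean and the variance of a single random variable.
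\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A population $V$ of $n$ individuals contains an unknown set $S$ of $k=\lceil n^\theta\rceil$ infected ones, where $\theta\in(0,1)$ is fixed. A \emph{test} is a set $a\subset V$. It is \emph{positive} if it meets $S$ and \emph{negative} otherwise. We take $S$ to be uniformly random and ask how many tests it takes to recover $S$ with high probability (w.h.p.). As $m$ tests have at most $2^m$ possible outcomes, one cannot do substantially better than $\log_2\binom nk$, which is asymptotic to
\[
\mad=\frac{1-\theta}{\ln2}\,n^\theta\ln n .
\]
Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick~\cite{CGHL} found the exact asymptotic answer, both when all tests are fixed in advance and when they may be chosen in stages. The theorems stated below are theirs. The contribution of this paper is a simpler proof.

\subsection{Non-adaptive group testing}
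A \emph{test design} $G$ is a list of $m$ tests, or equivalently a bipartite graph between individuals and tests. A \emph{decoder} for $G$ is a map from the $2^m$ vectors of results to subsets of $V$. The threshold for this model is
\[
\minf=\max\left\{\frac{\theta}{\ln^22},\frac{1-\theta}{\ln2}\right\}n^\theta\ln n .
\]

\begin{theorem}[\cite{CGHL}]\label{thm:lower}
Let $0<\theta<1$, $\eps>0$ and $n>n_0(\theta,\eps)$. If a test design has at most $(1-\eps)\minf$ tests, then every decoder returns $S$ with probability less than $\eps$.
\end{theorem}

The bound is uniform over designs and decoders, so it covers randomised ones too.

\begin{theorem}[\cite{CGHL}]\label{thm:upper}
Let $0<\theta<1$, $\eps>0$ and $n>n_0(\theta,\eps)$. There is a random test design with at most $(1+\eps)\minf$ tests such that a polynomial time algorithm recovers $S$ from the design and the results w.h.p.
\end{theorem}

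The algorithm given here runs in time $n^{1+o(1)}$.

\subsection{Adaptive group testing}
In a \emph{two-stage} design, a second list of tests is chosen after the results of the first are known.

\begin{theorem}[\cite{CGHL}]\label{thm:ad}
Let $0<\theta<1$, $\eps>0$ and $n>n_0(\theta,\eps)$. There is a two-stage design with at most $(1+\eps)\mad$ tests altogether from which a polynomial time algorithm recovers $S$ w.h.p.
\end{theorem}

\subsection{Discussion}
The proof of Theorem~\ref{thm:upper} in~\cite{CGHL} uses a spatially coupled design. Compartments of individuals are arranged on a ring, a seed is decoded with extra tests, and each further compartment is decoded with the help of its predecessors. The analysis solves a large deviations problem to find optimally weighted scores, tracks the propagation of errors around the ring, and proves an expansion property that drives an iterative clean-up. The method was extended to noisy tests in~\cite{Noisy}. The simplest version we know of is due to Coja-Oghlan, van der Hofstad, Krieg, M\"uller, Riddlesden and Scheftelowitsch~\cite{Threshold}, who treat the more general threshold model. They dispense with the weighted scores but keep the ring, the seed and the decoding of one compartment after another.

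Our design consists of independent, identically distributed rounds. Each round is decoded on its own, and the optimal constant comes out of one union bound (Lemma~\ref{lem:inner}). From~\cite{CGHL} we keep the plan of first recovering $S$ approximately and then counting unexplained positive tests, a rule that descends from the \texttt{DD} algorithm~\cite{ABJ}. Because the rounds are independent, one application of this rule suffices and no expansion property is needed.

The design is a concatenated code in the sense of Forney~\cite{Forney}, who made capacity-achieving codes efficient by confining exhaustive search to short inner codes. Concatenation has been used in group testing since Kautz and Singleton~\cite{KS}, and with random inner codes by Indyk, Ngo and Rudra~\cite{INR}. Hashing individuals into small bundles of tests is also a familiar step in fast decoders~\cite{Grotesque,Saffron,GW}. These works do not reach $\minf$. For instance, a recent analysis of the Kautz--Singleton design~\cite{TS} gives $(1+o(1))k\ln n/\ln^22$ tests. What matters here is that each inner instance has enough infected individuals for their number to be concentrated, yet few enough for exhaustive search. For such very sparse instances it is classical that random tests meet the counting bound~\cite{Freidlina,Malyutov}. Lemma~\ref{lem:inner} is a version of that fact for the smallest satisfying set decoder of~\cite{ABJ}.

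The proof of Theorem~\ref{thm:lower} in~\cite{CGHL} looks for \emph{disguised} individuals, all of whose tests contain someone else who is infected. It reduces to $\theta$ close to one, greedily extracts individuals that are far apart in the design, and shows that many healthy and many infected ones among them are disguised. Bay, Price and Scarlett~\cite{BPS} refine this extraction to cover $k=n^{1-o(1)}$. We retain two ingredients. One is the first moment estimate by positive correlation, due to M\'ezard, Tarzia and Toninelli~\cite{MTT} and Aldridge~\cite{Aldridge}. The other is the removal of large tests, of individuals of high degree and of individuals tested alone~\cite{Aldridge,CGHL,BPS}. A counting argument then shows that a single disguised infected individual is enough, and a short variance bound replaces both the extraction and the reduction between values of $\theta$. The variance bound uses the Efron--Stein inequality, which Schumacher and T\"aufer~\cite{ST} applied earlier to false positives in certain regular designs.

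Our construction is meant for the asymptotic statement. Its error terms decay slowly, and we make no claim about its performance for practical values of $n$.

\subsection{Organisation}
Section~\ref{sec:pre} lists the standard inequalities that we use. Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:ad} are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:ad}, respectively.

\section{Preliminaries}\label{sec:pre}
Asymptotic notation refers to $n\to\infty$, and $n$ is always assumed to be large. Error terms may depend on fixed parameters such as $\theta$ and $\eps$, but never on the design. We may assume that $\eps<1$. We write $[N]=\{1,\ldots,N\}$.

The following three textbook results are all that we quote; see, e.g., \cite{BLM,JLR}.

\begin{lemma}[Chernoff bound]
Let $X$ be a binomial variable with mean $\mu\le\mu'$ and let $0<\gamma\le1$. Then
$\pr[X\le(1-\gamma)\mu]\le\exp(-\gamma^2\mu/2)$ and $\pr[X\ge(1+\gamma)\mu']\le\exp(-\gamma^2\mu'/3)$.
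\end{lemma}

In the next two lemmas $T\subset V$ contains each individual independently with probability $p$.

\begin{lemma}[Harris inequality]
If the events $E_1,\ldots,E_r$ are increasing in $T$, then $\pr[\bigcap_iE_i]\ge\prod_i\pr[E_i]$.
\end{lemma}

\begin{lemma}[Efron--Stein inequality]
Every $f:2^V\to\mathbb R$ satisfies
$\Var f(T)\le\E\sum_{y\in V}(f(T)-f(T\setminus\{y\}))^2$.
\end{lemma}

We also need two elementary estimates. First, given at most $R$ independent events of probability at most $\pi\le1$ each, a union bound over subfamilies shows that
\begin{equation}\label{eq:union}
\pr[\text{at least $r$ of the events occur}]\le2^R\pi^r\qquad(r\ge0).
\end{equation}
Second,
\begin{equation}\label{eq:ln}
\ln(u)\ln(1-u)\le\ln^22\qquad(0<u<1).
\end{equation}
Indeed, the left side is symmetric about $1/2$ and its derivative has the sign of $(1-u)\ln(1-u)-u\ln u$. On $[0,1/2]$ this last function is concave and vanishes at both ends, so it is non-negative there.

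\section{The information-theoretic lower bound}\label{sec:lower}

\subsection{Outline}
Fix a design with $m$ tests. Call a set $A\subset V$ \emph{redundant} if it has a member $x$ such that every test containing $x$ also contains another member of $A$. In that case $A$ and $A\setminus\{x\}$ produce the same results. Every superset of a redundant set is redundant.

\begin{fact}\label{fact:count}
Every decoder returns $S$ with probability at most
\[
\pr[S\text{ is not redundant}]+\frac{k}{n-k+1}.
\]
\end{fact}
\begin{proof}
A redundant $k$-set produces the same results as some $(k-1)$-set. Hence the redundant $k$-sets produce at most $\binom n{k-1}=\frac k{n-k+1}\binom nk$ different vectors of results. For each such vector the decoder is right on at most one set.
\end{proof}

It remains to show that too few tests make $S$ redundant. We do so in Section~\ref{sec:red}.

\begin{proposition}\label{prop:red}
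If $m\le(1-\eps)k\ln k/\ln^22$, then $S$ is redundant with probability $1-o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\minf=\mad$, then the success probability is at most $2^m/\binom nk\le2^m(k/n)^k=o(1)$, because $k\log_2(n/k)\sim\mad$. Otherwise $\minf=\theta n^\theta\ln n/\ln^22\le k\ln k/\ln^22$, and Fact~\ref{fact:count} and Proposition~\ref{prop:red} apply.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:red}}\label{sec:red}
Let $T$ contain each individual independently with probability $p=(1-\eps/2)k/n$. Call a test \emph{small} if it has at most $2\ln(n)/p$ members, and \emph{large} otherwise. Let $U$ be the set of individuals that lie in at most $D=\ln^3n$ small tests. The sizes of the small tests sum to at most $2m\ln(n)/p=O(n\ln^2n)$, and therefore $|U|\sim n$.

Let $Z$ count those $x\in T\cap U$ for which every small test containing $x$ contains another member of $T\cap U$.

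\begin{lemma}\label{lem:mean}
We have $\E Z\ge k^{\eps/2-o(1)}$.
\end{lemma}
\begin{proof}
For a small test $a$ with $z_a=|a\cap U|\ge2$ put $u_a=(1-p)^{z_a-1}$ and $\varphi_a=-\ln(1-u_a)>0$. We have $p(z_a-1)\le-\ln u_a$ and $\varphi_a\le\ln(1/p)$. Hence \eqref{eq:ln} gives
\begin{equation}\label{eq:cost}
z_a\varphi_a\le\frac{\ln(u_a)\ln(1-u_a)}p+\ln\frac1p\le(1+o(1))\frac{\ln^22}p .
\end{equation}
Obtain $W$ from $U$ by deleting each $x$ for which some small test satisfies $a\cap U=\{x\}$. At most $m=o(n)$ individuals are deleted, so $|W|\sim n$. By the Harris inequality, an individual $x\in W$ is counted by $Z$ with probability at least $p\exp(-\sum_{a\ni x}\varphi_a)$, where the sum ranges over small tests. Jensen's inequality and \eqref{eq:cost} now yield
\[
\E Z\ge p|W|\exp\Big(-\frac1{|W|}\sum_{x\in W}\sum_{a\ni x}\varphi_a\Big)
\ge p|W|\exp\Big(-(1+o(1))\frac{m\ln^22}{pn}\Big).
\]
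Finally, $p|W|=\Theta(k)$ and $m\ln^2(2)/(pn)\le\frac{1-\eps}{1-\eps/2}\ln k\le(1-\eps/2)\ln k$.
\end{proof}

\begin{lemma}\label{lem:var}
We have $\Var Z\le(D+1)^2\,\E Z$.
\end{lemma}
\begin{proof}
Say that $x$ \emph{relies on} $y$ if $x$ is counted by $Z$ but is no longer counted once $y$ is removed from $T$. This requires that $x,y\in T\cap U$, and that either $x=y$ or some small test meets $T\cap U$ in exactly $\{x,y\}$. By the definition of $U$, each $x$ therefore relies on at most $D+1$ individuals, and the number $N_y$ of individuals relying on a given $y$ is at most $D+1$ as well. Removing $y$ from $T$ lowers $Z$ by exactly $N_y$. So the Efron--Stein inequality gives
\[
\Var Z\le\E\sum_yN_y^2\le(D+1)\,\E\sum_yN_y\le(D+1)^2\,\E Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
By Chebyshev's inequality and the two lemmas, $\pr[Z=0]\le(D+1)^2/\E Z=o(1)$. Each large test $a$ satisfies
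\[
\pr[|a\cap T|\le1]\le2\,\E\,2^{-|a\cap T|}=2(1-p/2)^{|a|}\le2/n .
\]
Since $m=o(n)$, w.h.p.\ every large test contains two members of $T$. If this holds and $Z>0$, then $T$ is redundant.

Now generate $S$ by adding $k-|T|$ uniformly random further individuals to $T$ if $|T|\le k$, and by drawing a fresh uniform $k$-set otherwise. By symmetry $S$ is uniform, and by the Chernoff bound $T\subset S$ w.h.p. Hence $S$ is redundant w.h.p.
\end{proof}

\section{The non-adaptive group testing algorithm \VOTE}\label{sec:upper}
From now on $S$ is an arbitrary fixed set of size $k$, and only the design is random. We fix constants
\[
0<\delta\le1/3,\qquad\rho\ge(1+2\delta)(1-\theta).
\]

\subsection{The idea}
In each round every individual picks a random cell and a random $b$-bit label. A cell receives slightly fewer than $K$ infected individuals on average. Within a cell, individuals with the same label join the same tests. So the cell poses a group testing problem on only $2^b$ labels, of which typically at most $K$ are infected. It can be solved by exhaustive search with about $bK$ tests.

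Thus a round costs about $bk$ tests. It rules out all but a fraction $K2^{-b}$ of the healthy individuals, which is $2^{-(1-o(1))b}$ if $\ln K=o(b)$. After about $\log_2(n/k)/b$ rounds, that is, after about $\mad$ tests, only $o(k)$ healthy individuals remain.

\subsection{The test design}
Set
\begin{gather*}
b=\lceil\ln^{1/4}n\rceil,\qquad L=2^b,\qquad K=b^2,\qquad q=2^{-1/K},\\
t=\lceil(1+\delta)bK\rceil,\qquad g=\lceil(1+\delta)k/K\rceil,\qquad R=\lceil\rho\log_2(n)/b\rceil .
\end{gather*}
As $R=O(\ln^{3/4}n)$ and $bK=O(\ln^{3/4}n)$, we have
\begin{equation}\label{eq:sizes}
L^R=n^{\rho+o(1)},\qquad K^R=n^{o(1)},\qquad L^K=n^{o(1)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:q}
q^t\le L^{-1-\delta},\qquad t(1-q)\sim(1+\delta)\ln L .
\end{equation}

A \emph{free word} is a random subset of $[t]$ that contains each position independently with probability $1-q$. A \emph{word} is a free word conditioned on having at least $\ln L$ elements. The design consists of $R$ independent \emph{rounds}. A round has $g$ \emph{cells}, and each cell has its own $t$ tests, indexed by $[t]$. The tests of a round are filled as follows, all choices being independent.
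\begin{description}
\item[R1] Draw words $w_1,\ldots,w_L$.
\item[R2] Each individual picks a uniform cell and a uniform \emph{label} $\lambda\in[L]$. It joins the tests of its cell that are indexed by $w_\lambda$.
\end{description}
The number of tests is
\begin{equation}\label{eq:m}
m=Rgt\sim(1+\delta)^2\rho\,k\log_2n .
\end{equation}

\subsection{The \VOTE\ algorithm}
The algorithm has three phases.

\subsubsection{Phase 1: decoding the cells}
For $B\subset[L]$ write $w(B)=\bigcup_{\lambda\in B}w_\lambda$. Say that $B$ \emph{explains} a cell if $w(B)$ is the index set of the positive tests of that cell.
\begin{description}
\item[V1] For each cell of each round, try all sets of at most $K$ labels. If among them there is a unique smallest set that explains the cell, make it the \emph{list} of the cell. Otherwise the list is empty.
\end{description}
A round \emph{accepts} $x$ if the label of $x$ is on the list of the cell of $x$, and \emph{rejects} $x$ otherwise. A test $a$ is \emph{private} to $x$ if $a\cap S=\{x\}$. The following proposition is proved in Section~\ref{sec:round}.

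\begin{proposition}\label{prop:round}
Fix a round and an individual $x$.
\begin{enumerate}
\item[(i)] If $x\notin S$, the round accepts $x$ with probability at most $K/L$.
\item[(ii)] If $x\in S$, the round rejects $x$ with probability at most $L^{-\delta/2}$.
\item[(iii)] If $x\in S$, the round has no test private to $x$ with probability at most $3L^{-\ln2}$.
\end{enumerate}
\end{proposition}

\subsubsection{Phase 2: the vote}
Next we combine the verdicts of the rounds.
\begin{description}
\item[V2] Let $S_1$ be the set of individuals that are rejected by at most $\delta R$ rounds.
\end{description}
Let $M=S_1\triangle S$ be the set of misclassified individuals. Define the constants
\[
\eta=\tfrac12\min\{\delta^2\rho/2,\ (1-\delta)\rho-(1-\theta)\},\qquad c=\lceil2/\eta\rceil .
\]
Here $\eta>0$ because $(1-\delta)(1+2\delta)>1$. In Section~\ref{sec:vote} we show that $M$ is small and that nobody meets it often.

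\begin{proposition}\label{prop:vote}
W.h.p.\ the following two statements hold.
\begin{enumerate}
\item[(i)] $|M|\le kn^{-\eta}$.
\item[(ii)] Every $x\in V$ shares its cell with a member of $M\setminus\{x\}$ in fewer than $c$ rounds.
\end{enumerate}
\end{proposition}

\subsubsection{Phase 3: correction}
A round \emph{implicates} $x$ if it has a positive test that contains $x$ but no member of $S_1\setminus\{x\}$.
\begin{description}
\item[V3] Output the set $S_2$ of individuals that are implicated by at least $c$ rounds.
\end{description}
This is the only phase that needs the term $\theta/\ln^22$ in $\minf$. We analyse it in Section~\ref{sec:exact}.

\begin{proposition}\label{prop:exact}
If $\rho\ln2>\theta$, then $S_2=S$ w.h.p.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $\delta$ with $(1+\delta)^2(1+2\delta)<1+\eps$, and let $\rho=(1+2\delta)\max\{1-\theta,\theta/\ln2\}$. By \eqref{eq:m} there are at most $(1+\eps)\minf$ tests, and by Proposition~\ref{prop:exact} the output is correct w.h.p. Step \textbf{V1} examines at most $(L+1)^K=n^{o(1)}$ sets in each of the $Rg$ cells. Steps \textbf{V2} and \textbf{V3} take a bounded number of passes over the at most $nRt$ incidences between individuals and tests, one of which computes the numbers $|a\cap S_1|$. So the running time is $n^{1+o(1)}$. The words and labels need not be supplied separately, as they can be read off the tests (Remark~\ref{rem:input}).
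\end{proof}

\subsection{Proof of Proposition~\ref{prop:round}}\label{sec:round}
We first note that the conditioning in the definition of a word costs little.

\begin{fact}\label{fact:free}
An event determined by at most $2K$ specified words is at most twice as likely as it would be if these were independent free words.
\end{fact}
\begin{proof}
By \eqref{eq:q} and the Chernoff bound, a free word has fewer than $\ln L$ elements with probability $\exp(-\Omega(b))=o(1/K)$. So we are conditioning on an event of probability $1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:inner}
Fix $A\subset[L]$ with $|A|\le K$. The probability that some $B\ne A$ with $|B|\le|A|$ satisfies $w(B)=w(A)$ is $O(KL^{-\delta})$.
\end{lemma}
\begin{proof}
Fix $B\neq A$ with $|B|\le|A|$, and let $i=|A\setminus B|$ and $j=|B\setminus A|$. Then $1\le i\le K$ and $0\le j\le i$. For free words, a given position lies in $w(A)\setminus w(B)$ with probability $q^{|B|}(1-q^i)\ge(1-q^i)/2$. Likewise it lies in $w(B)\setminus w(A)$ with probability at least $(1-q^j)/2$. Hence $w(A)$ and $w(B)$ agree at this position with probability at most
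\[
\frac{q^i+q^j}2=q^j\cdot\frac{1+q^{i-j}}2\le q^{j+(i-j)/3}.
\]
The last step uses $(1+u)/2\le u^{1/3}$ for $u\in[1/2,1]$, which holds at both endpoints and hence, by concavity, in between. For free words the $t$ positions are independent. So Fact~\ref{fact:free}, \eqref{eq:q} and $\delta\le1/3$ give
\[
\pr[w(A)=w(B)]\le2L^{-(1+\delta)j-(i-j)/3}\le2L^{-j-\delta i}.
\]
There are at most $K^iL^j$ sets $B$ with given $i$ and $j$. Since $KL^{-\delta}=o(1)$, the total probability is at most
\[
2\sum_{i\ge1}(i+1)(KL^{-\delta})^i=O(KL^{-\delta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
The lists are determined by the words and by the choices of the infected individuals, and each list has at most $K$ entries. The choices of a healthy individual are independent of these data. This proves (i).

Now let $x\in S$ have label $\lambda$, and let $A'$ be the set of labels of the other infected individuals in its cell. The number of these individuals is binomial with mean $(k-1)/g\le K/(1+\delta)$. So the Chernoff bound gives
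\[
\pr[|A'|\ge K]\le\exp(-\Omega(K))\le1/L .
\]
Condition on all cells and labels and suppose that $|A'|<K$. The set $A=A'\cup\{\lambda\}$ explains the cell of $x$. By Lemma~\ref{lem:inner} it is the list of that cell except with probability $O(KL^{-\delta})$. Thus $x$ is rejected with probability at most $1/L+O(KL^{-\delta})\le L^{-\delta/2}$, which is (ii).

For (iii), note that the event that $|A'|<K$ and $\lambda\in A'$ has probability at most $K/L$. Suppose then that $|A'|<K$ and $\lambda\notin A'$, and condition also on $w_\lambda$. If $x$ has no private test, then $w_\lambda\subset w(A')$. Were the words of $A'$ free, they would cover each position independently with probability $1-q^{|A'|}\le1/2$. Since $|w_\lambda|\ge\ln L$, Fact~\ref{fact:free} bounds the probability that $w_\lambda\subset w(A')$ by $2\cdot2^{-\ln L}=2L^{-\ln2}$. Altogether we obtain $(K+1)/L+2L^{-\ln2}\le3L^{-\ln2}$.
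\end{proof}

\begin{remark}\label{rem:input}
List the tests in order of round, cell and position. As words are non-empty, the tests containing $x$ reveal its cell and its word in each round. Some label is unused in some round with probability at most $RL(1-1/L)^n=o(1)$. By Fact~\ref{fact:free} and \eqref{eq:q}, two labels receive the same word in some round with probability at most $2RL^2(1-2q(1-q))^t\le RL^{-2\delta+o(1)}=o(1)$. So w.h.p.\ the tests reveal all the choices in \textbf{R1} and \textbf{R2} up to a renaming of the labels, which does not affect \VOTE.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:vote}}\label{sec:vote}
The set $M$ depends on all rounds. To decouple it from a set $J\subset[R]$ of $c$ rounds we enlarge it slightly. Let $r_J(y)$ be the number of rounds outside $J$ that reject $y$, and put
\[
M_J=\{y\in S:r_J(y)>\delta R-c\}\cup\{y\notin S:r_J(y)\le\delta R\}.
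\]
Then $M\subset M_J$, and $M_J$ is determined by the rounds outside $J$. A healthy member of $M_J$ is accepted by at least $(1-\delta)R-c$ rounds. Since the rounds are independent, Proposition~\ref{prop:round}, \eqref{eq:union} and \eqref{eq:sizes} give
\begin{align*}
\E|M_J|&\le k\,2^RL^{-\delta(\delta R-c)/2}+n\,2^R(K/L)^{(1-\delta)R-c}\\
&\le kn^{-\delta^2\rho/2+o(1)}+n^{1-(1-\delta)\rho+o(1)}\le kn^{-2\eta+o(1)} .
\end{align*}
There are at most $R^c=n^{o(1)}$ sets $J$. By Markov's inequality, w.h.p.\ $|M_J|\le kn^{-\eta}$ for all of them. This proves~(i).

For (ii), fix $x$ and $J$, and condition on an outcome of the rounds outside $J$ with $|M_J|\le kn^{-\eta}$. The cells chosen in the rounds of $J$ are still uniform and independent. So the probability that $x$ shares its cell with a member of $M_J\setminus\{x\}$ in every round of $J$ is at most
\[
(|M_J|/g)^c\le(Kn^{-\eta})^c\le n^{-2+o(1)} .
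\]
Since $M\subset M_J$, a union bound over the $n^{1+o(1)}$ pairs $(x,J)$ proves (ii).\qed

\subsection{Proof of Proposition~\ref{prop:exact}}\label{sec:exact}
By Proposition~\ref{prop:round}(iii), \eqref{eq:union} and \eqref{eq:sizes}, the probability that some $x\in S$ has private tests in fewer than $2c$ rounds is at most
\[
k\,2^R(3L^{-\ln2})^{R-2c}=n^{\theta-\rho\ln2+o(1)}=o(1).
\]
Assume that there is no such $x$ and that statement (ii) of Proposition~\ref{prop:vote} holds.

Let $x\in S$. If a round has a test private to $x$ but does not implicate $x$, then that test contains a healthy member of $S_1$. This individual belongs to $M\setminus\{x\}$ and shares the cell of $x$. There are fewer than $c$ such rounds, so $x\in S_2$.

Let $x\notin S$. If a round implicates $x$, then the positive test in question contains an infected individual outside $S_1$. Again this individual belongs to $M\setminus\{x\}$ and shares the cell of $x$. There are fewer than $c$ such rounds, so $x\notin S_2$.\qed

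\section{Optimal adaptive group testing}\label{sec:ad}
Proposition~\ref{prop:vote} does not require $\rho\ln2>\theta$. Hence about $\mad$ tests already determine $S$ up to $kn^{-\eta}$ errors. As in Scarlett~\cite{Scarlett} and in~\cite{CGHL}, a cheap second stage removes these errors.

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
Choose $\delta$ with $(1+\delta)^2(1+2\delta)<1+\eps/2$, and let $\rho=(1+2\delta)(1-\theta)$. The first stage is the design of Section~\ref{sec:upper}, which by \eqref{eq:m} has at most $(1+\eps/2)\mad$ tests. Compute $S_1$ by \textbf{V1} and \textbf{V2}, and give up if $|S_1|>2k$. Otherwise run the following tests in parallel.
\begin{description}
\item[A1] Test each member of $S_1$ alone.
\item[A2] Independently $c$ times, assign each member of $V\setminus S_1$ to one of $k$ new tests, uniformly and independently. Declare such an individual infected if all of its $c$ tests are positive.
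\end{description}
This stage uses at most $(c+2)k=o(\mad)$ tests.

By Proposition~\ref{prop:vote} we may condition on a first stage with $|M|\le kn^{-\eta}$, so that we do not give up. Step \textbf{A1} makes no errors, and \textbf{A2} finds every infected individual outside $S_1$. In each repetition of \textbf{A2}, a given healthy individual lands in a positive test with probability at most $|S\setminus S_1|/k\le n^{-\eta}$. So the probability that some healthy individual is declared infected is at most $n\cdot n^{-\eta c}\le1/n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldridge} M.~Aldridge: Individual testing is optimal for nonadaptive group testing in the linear regime. IEEE Trans. Inform. Theory \textbf{65} (2019).

\bibitem{ABJ} M.~Aldridge, L.~Baldassini, O.~Johnson: Group testing algorithms: bounds and simulations. IEEE Trans. Inform. Theory \textbf{60} (2014).

\bibitem{BPS} W.~H.~Bay, E.~Price, J.~Scarlett: Optimal non-adaptive probabilistic group testing in general sparsity regimes. arXiv:2006.01325.

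\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart: Concentration inequalities. Oxford University Press (2013).

\bibitem{Grotesque} S.~Cai, M.~Jahangoshahi, M.~Bakshi, S.~Jaggi: Efficient algorithms for noisy group testing. IEEE Trans. Inform. Theory \textbf{63} (2017).

\bibitem{CGHL} A.~Coja-Oghlan, O.~Gebhard, M.~Hahn-Klimroth, P.~Loick: Optimal group testing. arXiv:1911.02287.

\bibitem{Noisy} A.~Coja-Oghlan, M.~Hahn-Klimroth, L.~Hintze, D.~Kaaser, L.~Krieg, M.~Rolvien, O.~Scheftelowitsch: Noisy group testing via spatial coupling. arXiv:2402.02895.

\bibitem{Threshold} A.~Coja-Oghlan, R.~van der Hofstad, L.~Krieg, N.~M\"uller, C.~Riddlesden, O.~Scheftelowitsch: Algorithms for threshold group testing. arXiv:2606.27127.

\bibitem{Forney} G.~D.~Forney: Concatenated codes. MIT Press (1966).

\bibitem{Freidlina} V.~L.~Freidlina: On a design problem for screening experiments. Theory Probab. Appl. \textbf{20} (1975).

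\bibitem{GW} V.~Guruswami, H.-P.~Wang: Nonadaptive noise-resilient group testing with order-optimal tests and fast-and-reliable decoding. arXiv:2311.08283.

\bibitem{INR} P.~Indyk, H.~Q.~Ngo, A.~Rudra: Efficiently decodable non-adaptive group testing. Proc. 21st SODA (2010).

\bibitem{JLR} S.~Janson, T.~{\L}uczak, A.~Ruci\'nski: Random graphs. Wiley (2000).

\bibitem{KS} W.~Kautz, R.~Singleton: Nonrandom binary superimposed codes. IEEE Trans. Inform. Theory \textbf{10} (1964).

\bibitem{Saffron} K.~Lee, K.~Chandrasekher, R.~Pedarsani, K.~Ramchandran: SAFFRON: a fast, efficient, and robust framework for group testing based on sparse-graph codes. IEEE Trans. Signal Process. \textbf{67} (2019).

\bibitem{Malyutov} M.~B.~Malyutov: The separating property of random matrices. Math. Notes \textbf{23} (1978).

\bibitem{MTT} M.~M\'ezard, M.~Tarzia, C.~Toninelli: Group testing with random pools: phase transitions and optimal strategy. J. Stat. Phys. \textbf{131} (2008).

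\bibitem{Scarlett} J.~Scarlett: Noisy adaptive group testing: bounds and algorithms. IEEE Trans. Inform. Theory \textbf{65} (2019).

\bibitem{ST} C.~Schumacher, M.~T\"aufer: The statistics of noisy one-stage group testing in outbreaks. arXiv:2012.02101.

\bibitem{TS} T.-K.~Tran, J.~Scarlett: Improved constants in the Kautz--Singleton construction for probabilistic group testing. arXiv:2611.25468.

\end{thebibliography}

\end{document}
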